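\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Holonomic approximation with optimal global control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holonomic approximation lemma prescribes the jets of a section near a wiggled polyhedron. \'Alvarez-Gavela showed that the $l$-jet can be controlled on the whole manifold if it is holonomic to begin with. We show that the entire $(l+1)$-jet can be controlled as well: it can be made to follow any given formal homotopy. The result holds near every closed nowhere dense set, also in families, and neither its hypotheses nor the order of control can be improved. We also determine exactly which sets of partial derivatives can be controlled. We give applications to open differential relations, curvature and Lagrangian embeddings.
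\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Classical holonomic approximation and its refinements}
Let $X\to M$ be a smooth fibre bundle over a manifold without boundary of dimension $m\geq 1$, and let $X^{(r)}\to M$ be its bundle of $r$-jets. A section of $X^{(r)}$ is holonomic if it is the $r$-jet $j^r(f)$ of a section $f$ of $X$. We write $s^{(l)}$ for the $l$-jet component of a section $s$ of $X^{(r)}$, and $Op(A)$ for some open neighborhood of $A$. When a statement produces an object which is \emph{$C^0$-close} to another, we mean that their distance, in any given metrics, can be made smaller than any given continuous function $\eps:M\to(0,\infty)$, uniformly in all parameters. Isotopies start at the identity, and are $C^0$-small if they stay $C^0$-close to it.

Let $K\subset M$ be a polyhedron of positive codimension. The holonomic approximation lemma of Eliashberg and Mishachev \cite{EM01,EM02}, which grew out of Gromov's theory of continuous sheaves \cite{G86}, approximates any section of $X^{(r)}$ by a holonomic one near $F_1(K)$, for a suitable $C^0$-small isotopy $F_t$. A different proof for $r=1$ is given in \cite{MT21}. The lemma gives no information away from $F_1(K)$. To state what is known there, fix a hyperplane field $\tau\subset TM$ and let $s^\perp$ be the component of $s$ which retains the $(r-1)$-jet together with its formal first derivatives along $\tau$.

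\begin{theorem}[\'Alvarez-Gavela \cite{AG18}]\label{AG}
Let $K$ be a polyhedron of positive codimension and $s$ a section of $X^{(r)}$. Let $s^*$ stand either for $s^{(l)}$, where $l<r$, or for $s^\perp$, and assume that $s^*$ is holonomic. Then there are a $C^0$-small isotopy $F_t$ and a global holonomic section $\hat s$ such that $\hat s$ is $C^0$-close to $s$ on $Op(F_1(K))$ and $\hat s^*$ is $C^0$-close to $s^*$ on $M$. Outside a small neighborhood of $K$ one has $F_t=id_M$ and $\hat s^*=s^*$.
\end{theorem}

This theorem controls derivatives which do not need to change. It says nothing, away from $F_1(K)$, about those which do. So if we use it to modify a solution of an open relation of order $r$, the result need not be a solution.

The local flexibility lemma, stated by Gromov \cite[2.2.7]{G86} and proved for all closed sets $K$ by B\"ar and Hanke \cite{BH22}, does control the top order. It extends a deformation of solutions of an open relation from $Op(K)$ to $M$, provided that the $(r-1)$-jet is exactly constant along $K$. Here the deformation must already be holonomic near $K$. If $K$ is a hypersurface, only the pure normal derivative of order $r$ can then vary along it. In particular, the deformations produced by holonomic approximation do not in general satisfy this hypothesis.

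\subsection{Holonomic approximation with full control}
Our main result gives control of the top order for deformations which are only formal.

\begin{definition}
Let $s_t$, $t\in[0,1]$, be a homotopy of sections and let $\theta:M\to[0,1]$ be a function. The homotopy \emph{stopped at $\theta$} is $s_{t\wedge\theta}(x)=s_{\min(t,\theta(x))}(x)$.
\end{definition}

\begin{theorem}[holonomic approximation along a homotopy]\label{main}
Let $K\subset M$ be closed and nowhere dense, let $U$ be an open neighborhood of $K$, and let $0\leq l<r$. Let $s_t$ be a homotopy of sections of $X^{(r)}$ with $s_0=j^r(f)$, and assume that $s_t^{(l)}=s_0^{(l)}$ at the points of $K$ for all $t$. Then one can find an isotopy $F_t$ of $M$, a smooth homotopy $f_t$ of sections of $X$ with $f_0=f$, and a smooth function $\theta:M\to[0,1]$, as follows.
\begin{enumerate}
\item[(i)] On $Op(F_1(K))$ we have $\theta=1$, and $j^r(f_t)$ is $C^0$-close to $s_t$.
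\item[(ii)] On all of $M$, $j^{l+1}(f_t)$ is $C^0$-close to $s^{(l+1)}_{t\wedge\theta}$.
\item[(iii)] $F_t$ is $C^0$-small.
\item[(iv)] $F_t=id_M$, $f_t=f$ and $\theta=0$ outside $U$.
\end{enumerate}
If $A\subset M$ is closed and $s_t=s_0$ on $Op(A)$, we can also arrange that $F_t=id_M$ and $f_t=f$ on $Op(A)$.
\end{theorem}

\begin{remark}$ $
\begin{enumerate}
\item Both cases of Theorem \ref{AG} follow. Put $f=s^{(0)}$, identify a neighborhood of the graph of $f$ with a vector bundle so that $f=0$, and take $s_t=ts$, with $l=r-1$ in the second case. Then $s_t^*=s^*$ for all $t$, so $\hat s=j^r(f_1)$ is as required.
\item For $l=r-1$ the whole $r$-jet of $f_t$ stays near a prescribed curve in each fibre of $X^{(r)}$. The curve is arbitrary within the fibre of $X^{(r)}\to X^{(r-1)}$. No convexity or ampleness is assumed.
\item It is remarked in \cite{AG18} that in the case of $s^\perp$ the isotopy can be chosen to almost preserve $\tau$. We make no such claim for our isotopy.
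\end{enumerate}
\end{remark}

The hypotheses of Theorem \ref{main} are necessary, and the order $l+1$ is sharp.

\begin{proposition}[optimality]\label{optimal}$ $
\begin{enumerate}
\item If the closed set $K$ has an interior point, then Theorem \ref{main} fails for $X=M\times\bR$ and all $l<r$.
\item Let $K$ be closed and nowhere dense, let $s_t$ be any homotopy with $s_0=j^r(f)$, and let $1\leq k\leq r$. Assume that \emph{(i)}, \emph{(iii)} and \emph{(iv)} can be achieved for every accuracy and every $U$, in such a way that over each compact subset of $M$ all the jets $j^k(f_t)$ lie in one compact set. Then $s_t^{(k-1)}=s_0^{(k-1)}$ along $K$.
\end{enumerate}
\end{proposition}

For $k=l+1$, part (2) shows that the hypothesis on $s_t$ is needed. For $k=l+2$ it shows that the $(l+2)$-jet cannot even be kept bounded, unless Theorem \ref{main} already applies with $l+1$ in place of $l$.

If we allow homeomorphisms, $K$ can be wiggled once and for all. For $M$ closed, let $\cH$ be the closure, in the homeomorphism group with its uniform topology, of the diffeomorphisms isotopic to the identity.

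\begin{theorem}[universal wiggling]\label{universal}
Let $M$ be a closed manifold and $K\subset M$ a closed nowhere dense set. For all $\Phi$ in a dense $G_\delta$ subset of $\cH$, Theorem \ref{main} holds for the set $\Phi(K)$ with $F_t=id_M$, simultaneously for all $X$, $r$, $l$, $s_t$, $U$ and all accuracies.
\end{theorem}

For first order jets and without global control, approximation with no wiggling is known on compact sets containing no nonconstant rectifiable curve. This is a consequence of Smirnov's decomposition theorem, see \cite{RW24}.

\subsection{Parametric and weighted versions}
Let $Z$ be a compact manifold, possibly with boundary. We regard a family of sections parametrized by $Z$ as a section over $Z\times M$. Jets are taken in the $M$ direction only, and isotopies of $Z\times M$ are required to preserve each fibre $z\times M$.

\begin{definition}
A subset $K\subset Z\times M$ is \emph{thin} if it is closed and meets each fibre $z\times M$ in a nowhere dense set.
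\end{definition}

We also allow different directions to carry different weights. Let $w=(w_1,\dots,w_m)$ have positive entries. A \emph{$w$-atlas} on $M$ is an atlas whose transition maps $x\mapsto x'$ satisfy $\partial x'_j/\partial x_i=0$ whenever $w_j>w_i$. Such a change of coordinates expresses $\partial^\beta$ through derivatives $\partial^\gamma$ with $w\cdot\gamma\leq w\cdot\beta$. By the chain rule, a section $s$ of $X^{(r)}$ therefore has well defined components $s^{\leq d}$ and $s^{<d}$ for each $d>0$. They retain the formal derivatives $\partial^\beta$, $|\beta|\leq r$, with $w\cdot\beta\leq d$ and $w\cdot\beta<d$ respectively.

\begin{theorem}[parametric weighted holonomic approximation]\label{general}
Let $M$ carry a $w$-atlas and let $d>0$. Let $K\subset Z\times M$ be thin, $U$ an open neighborhood of $K$, and $A\subset Z\times M$ closed. Let $s_t$ be a homotopy of sections of $X^{(r)}$ over $Z\times M$ such that $s_0=j^r(f)$, $s_t^{<d}=s_0^{<d}$ on $K$, and $s_t=s_0$ on $Op(A)$. Then one can find an isotopy $F_t$ of $Z\times M$, a smooth homotopy $f_t$ with $f_0=f$, and a smooth function $\theta:Z\times M\to[0,1]$, as follows.
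\begin{enumerate}
\item[(i)] On $Op(F_1(K))$ we have $\theta=1$, and $j^r(f_t)$ is $C^0$-close to $s_t$.
\item[(ii)] On all of $Z\times M$, $j^r(f_t)^{\leq d}$ is $C^0$-close to $s^{\leq d}_{t\wedge\theta}$.
\item[(iii)] $F_t$ is $C^0$-small.
\item[(iv)] $F_t=id$ and $f_t=f$ on $Op(A)$ and outside $U$, and $\theta=0$ outside $U$.
\end{enumerate}
\end{theorem}

Every atlas is a $w$-atlas for $w=(1,\dots,1)$. With this $w$ and $d=l+1$ we get Theorem \ref{main} and its parametric version. Fibered polyhedra of positive codimension are thin, so the parametric theorems of \cite{AG18} follow on taking $A=\partial Z\times M$. For unequal weights a $w$-atlas amounts to a flag of foliations. We do not treat weighted jets attached to non-integrable filtrations.

\subsection{Which derivatives can be controlled}
In the model $J^r(\bR^m,\bR)$ a jet $\sigma$ is a list of formal derivatives $\sigma_\beta$, $|\beta|\leq r$. Theorem \ref{AG} exhibits two kinds of sets of derivatives which can be kept small everywhere while the others are prescribed. We can describe all such sets.

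\begin{definition}
A nonempty set $\Lambda$ of multi-indices of order at most $r$ is \emph{controllable} if the following is true. Let $K\subset\bR^m$ be compact and nowhere dense, $U$ a neighborhood of $K$, and $\sigma$ a section of $J^r(\bR^m,\bR)$ with $\sigma_\beta=0$ for $\beta\in\Lambda$. Then there are a $C^0$-small isotopy $F_t$ and a smooth function $h$ vanishing outside $U$, such that $j^r(h)$ is $C^0$-close to $\sigma$ on $Op(F_1(K))$ and $\partial^\beta h$ is $C^0$-small on $\bR^m$ for all $\beta\in\Lambda$.
\end{definition}

\begin{theorem}[classification of controllable sets]\label{classification}
The set $\Lambda$ is controllable if and only if for every $\alpha\notin\Lambda$ with $|\alpha|\leq r$ there is a vector $w$ with positive entries such that $w\cdot\beta\leq w\cdot\alpha$ for all $\beta\in\Lambda$. If this condition fails, then control already fails when $K$ is a cube of dimension $m-1$.
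\end{theorem}

\begin{example}
Let $r\geq 3$. For $m=2$ let $\Lambda_k$ consist of the pure derivatives $\partial_1^j,\partial_2^j$ with $0\leq j\leq k$. Then $\Lambda_2$ is controllable and $\Lambda_3$ is not. For $m=3$ the set $\Lambda_2\times\{0,1\}$ is not controllable, because of $\alpha=(1,1,0)$. Yet these derivatives do not bound $\partial_1\partial_2$ in the supremum norm, as one sees from products $h(x_1,x_2)\chi(x_3)$. So our problem differs from that of supremum norm estimates between derivatives, studied by de Leeuw and Mirkil \cite{dLM64} and by Boman \cite{B72}.
\end{example}

\subsection{Applications}
The first application needs no invariance of the relation, and $M$ may be closed.

\begin{corollary}\label{relations}
In Theorem \ref{main} let $l=r-1$, and assume that every $s_t$ takes values in an open set $\cR\subset X^{(r)}$. Then the $f_t$ can be chosen to solve $\cR$ on all of $M$.
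\end{corollary}

\begin{proof}
The distance from the compact curve $\{s_u(x):u\in[0,1]\}$ to the complement of $\cR$ is bounded below by a positive continuous function of $x$. Apply (ii).
\end{proof}

For example, a positively curved metric can be deformed through positively curved metrics until its curvature is almost constant outside a union of tiny discs. More generally:

\begin{corollary}
Let $(M,g)$ be a closed Riemannian manifold with sectional curvature in $[a,b]$, let $\kappa\in[a,b]$ and let $\eps>0$. There is a path of metrics $g_t$, starting at $g$ and $C^1$-close to it, with sectional curvature in $(a-\eps,b+\eps)$, such that the sectional curvature of $g_1$ is within $\eps$ of $\kappa$ outside finitely many disjoint discs of diameter less than $\eps$.
\end{corollary}

\begin{proof}
On the $2$-jets of metrics with a given $1$-jet, the curvature tensor is an affine map onto the space of algebraic curvature tensors. So there is a section $s_1$ with $s_1^{(1)}=j^1(g)$ and formal sectional curvature $\kappa$. Along the segment $s_t$ from $j^2(g)$ to $s_1$ the formal sectional curvatures stay in $[a,b]$. Apply Theorem \ref{main} with $r=2$, $l=1$ and $K$ the $(m-1)$-skeleton of a fine triangulation. The complement of $Op(F_1(K))$ is a compact subset of the union of the images of the open $m$-simplices, so it lies in disjoint small discs.
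\end{proof}

Next let $f:L\to Y$ be a Lagrangian embedding of a closed manifold into a symplectic manifold, and let $\mathrm{LGr}(Y)$ be the bundle of Lagrangian planes in $TY$. A \emph{tangential rotation} of $f$ is a homotopy $G_t:L\to \mathrm{LGr}(Y)$ which covers $f$ and starts at its Gauss map. An embedding is \emph{$D$-directed} if its Gauss map takes values in $D\subset\mathrm{LGr}(Y)$. In \cite{AG18} tangential rotations are realized near a polyhedron by Hamiltonian isotopies. We can do this while keeping the whole embedding directed.

\begin{corollary}
Let $K\subset L$ be closed and nowhere dense, and let $G_t$ be a tangential rotation of $f$ with values in an open set $D$. There is a Hamiltonian isotopy $\varphi_t$ such that each $\varphi_t\circ f$ is $D$-directed on all of $L$ and $C^0$-close to $f$, and the Gauss map of $\varphi_1\circ f$ is $C^0$-close to $G_1$ on $Op(K)$.
\end{corollary}

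\begin{proof}
Fix a compatible almost complex structure $J$ and a unitary connection. Given a small $\kappa>0$, choose $0=t_0<\dots<t_N=1$ so that $G_t$ moves by less than $\kappa$ on each subinterval. Assume that an arbitrarily $C^0$-small exact isotopy of $D$-directed embeddings leads from $f$ to an embedding $f^k$ whose Gauss map is $\kappa$-close to $G_{t_k}$ near $K$.

Take a Weinstein neighborhood of $f^k$ whose fibres are tangent to $J\,df^k(TL)$ along the zero section. Transport $G_{t_{k+1}}(x)$ along the short geodesic from $f(x)$ to $f^k(x)$. For $x$ near $K$ the resulting plane is the graph of a quadratic form $q(x)$. The graphs of $uq(x)$, $u\in[0,1]$, are $C\kappa$-close to $G_{t_k}(x)$, with $C$ independent of $k$ and $\kappa$, so they lie in $D$ if $\kappa$ is small. Cut off $q$ away from $K$ and view $s_u=uq$ as a homotopy in $J^2(L,\bR)$ with zero $1$-jet. Theorem \ref{main} with $l=1$ gives functions $h_u$ and an isotopy $F_u$. By (ii) and (iii), $dh_u\circ F_u$ is a $C^0$-small exact isotopy of $D$-directed embeddings inside the Weinstein neighborhood. By (i) it ends at an embedding $f^{k+1}$ whose Gauss map is $\kappa$-close to $G_{t_{k+1}}$ near $K$. Concatenate these exact isotopies and extend the result to a Hamiltonian isotopy.
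\end{proof}

\subsection{Idea of the proof}
We first prove a local statement in which the $(l+1)$-jet of the approximation is bounded everywhere by a fixed multiple of the $(l+1)$-jet being approximated. The constant is large, but it does not depend on the accuracy or on $K$. We then divide the homotopy into short increments and realize each one inside the open set where all earlier increments have been realized accurately. At any given point at most one increment is realized badly, and that one is small. The use of many nested scales is in the spirit of the logarithmic cutoffs of \cite{BH22}.

For the local statement we work one pure derivative at a time, an idea from convex integration \cite{G86,S98} which was brought to this problem in \cite{AG18}. A periodic corrugation has the right derivative except on a family of parallel walls. By varying its phase from box to box we break the walls into small disjoint convex plates. As in \cite{EM02}, the isotopy then moves $K$ off the bad set. The proof does not use the classical lemma.

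Section \ref{localization} reduces Theorem \ref{general} to the local statement, which is proved in Sections \ref{primitive section} and \ref{model}. The remaining results are proved in Section \ref{last}.

\section{Localization of the problem}\label{localization}

\subsection{Linearization}\label{linearization}
We claim that in Theorem \ref{general} we may assume
\begin{equation}\label{linear}
X=M\times\bR^n,\qquad f=0,\qquad s_t^{<d}=0\ \text{ on all of } Z\times M.
\end{equation}
A fibrewise tubular neighborhood identifies a vector bundle $E\to Z\times M$ with an open neighborhood of the graph of $f$ in $Z\times X$, the zero section corresponding to $f$. Since $s_t^{(0)}=f$ on $K$, near $K$ the $s_t$ are jets of sections of $E$. Realize $E$ as a summand of the trivial bundle with fibre $\bR^n$. The projection to $E$, followed by the embedding in $Z\times X$, induces continuous maps on $r$-jets and on their weighted components. So it is enough to approximate $s_t$, regarded near $K$ as a homotopy in $J^r(M,\bR^n)$ with $s_0=0$.

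Let $\pi$ be a linear projection of $J^r(M,\bR^n)$ onto the subbundle $\{\sigma^{<d}=0\}$. As $\pi s_t=s_t$ on $K$, after shrinking $U$ the two homotopies are as close as we like over $U$. Multiply $\pi s_t$ by a cutoff function supported in $U$ and equal to $1$ near $K$, and shrink $U$ again so that the cutoff equals $1$ on it. The new homotopy satisfies \eqref{linear} and vanishes on $Op(A)$. By (iv), the conclusion for the new homotopy implies the conclusion for the old one.

\subsection{The local statement}
Fix an embedding $Z\subset\bR^q$. For a jet $\sigma=(\sigma_\beta)_{|\beta|\leq r}$ in $J^r(\bR^m,\bR^n)$ put
\[ |\sigma|=\max_\beta|\sigma_\beta|,\qquad |\sigma|_d=\max_{w\cdot\beta\leq d}|\sigma_\beta|. \]
Double bars denote suprema over all points and all times $t$. Let $W\subset Z\times\bR^m$ be open and bounded. A vector valued homotopy $a_t$ on $Z\times\bR^m$ is \emph{supported in $W$} if $a_0=0$ and all $a_t$ vanish outside one compact subset of $W$. An isotopy is supported in $W$ if it is the identity outside a compact subset of $W$. It is \emph{$\eps$-small} if it moves all points by less than $\eps$.

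\begin{proposition}[bounded holonomic approximation]\label{bounded}
There is a constant $C\geq1$, depending only on $m,q,r,w,d$, with this property. Let $K\subset Z\times\bR^m$ be thin, and let $\sigma_t$ be a continuous homotopy of sections of $J^r(\bR^m,\bR^n)$ supported in $W$, with $\sigma_t^{<d}=0$. For every $\eps>0$ there are an $\eps$-small isotopy $F_t$ and a smooth homotopy $g_t:Z\times\bR^m\to\bR^n$, both supported in $W$, such that for all $t$
\begin{align}
|j^r(g_t)-\sigma_t|&<\eps &&\text{on } F_1(K),\label{near}\\
|j^r(g_t)|_d&\leq C\|\sigma\|_d+\eps &&\text{everywhere.}\label{everywhere}
\end{align}
\end{proposition}

\begin{remark}\label{persistence}
If $G$ is an open set containing $K$, then every sufficiently small isotopy supported in $W$ keeps $K$ inside $G$, because $K\cap\overline W$ is compact. Strict inequalities such as \eqref{near} hold on open sets. So in a sequence of such constructions we may choose each isotopy so small that all earlier estimates remain valid on the new image of $K$.
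\end{remark}

\subsection{From the local statement to the global one}\label{global}
We now deduce Theorem \ref{general}, under the assumption \eqref{linear}, from Proposition \ref{bounded}. Fix a complete metric on $M$ and a norm $|\cdot|$ on the bundle $J^r(M,\bR^n)$. Let $|\sigma|_d\leq|\sigma|$ be the quotient norm of $\sigma^{\leq d}$. Let $\eps:M\to(0,1]$ be the desired accuracy.

\emph{The increments.} Choose a locally finite cover of $M$ by open sets $V_1,V_2,\dots$, each with compact closure in a chart of the $w$-atlas, and a partition of unity $\rho_k$ with $\supp\rho_k\subset V_k$. Over $V_k$, Proposition \ref{bounded} holds for the global norms with some constant $C_k\geq1$. Put $\eps_k=\min_{\overline V_k}\eps$. We may assume that
\begin{equation}\label{short}
C_k|s_t-s_u|_d\leq\eps_k/8\quad\text{over } Z\times\overline V_k,\quad\text{whenever } |t-u|\leq\max\rho_k.
\end{equation}
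Indeed, we can replace each pair $(V_k,\rho_k)$ by $N_k$ copies of $(V_k,\rho_k/N_k)$, with $N_k$ large, and relabel. The cover remains locally finite. Set
\[ \lambda_0=0,\qquad\lambda_k=\rho_1+\dots+\rho_k,\qquad \sigma^k_t=s_{t\wedge\lambda_k}-s_{t\wedge\lambda_{k-1}}. \]
Then $\sum_{j\leq k}\sigma^j_t=s_{t\wedge\lambda_k}$ and $\sum_j\sigma^j_t=s_t$. Each $\sigma_t^k$ vanishes for $t=0$, on $Op(A)$ and outside $Z\times\supp\rho_k$. By \eqref{short}, $C_k\|\sigma^k\|_d\leq\eps_k/8$.

\emph{The induction.} Start with $K_0=K$ and $G_0=U$. Assume given a thin set $K_{k-1}$ inside an open set $G_{k-1}$. Choose a smooth function $\chi_k:Z\times M\to[0,1]$ with support in $G_{k-1}$ and equal to $1$ near $K_{k-1}$. The homotopy $\chi_k\sigma^k_t$ is supported in
\[ W_k=\big(G_{k-1}\cap(Z\times V_k)\big)\setminus A. \]
Apply Proposition \ref{bounded} to it and to the set $K_{k-1}\cap(Z\times\overline V_k)$. We get $F^k_t$ and $g^k_t$ supported in $W_k$. Put $K_k=F^k_1(K_{k-1})$. If the accuracy is fine enough, then $\chi_k=1$ near $K_k$ by Remark \ref{persistence}, and for all $t$
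\begin{align}
|j^r(g^k_t)-\sigma^k_t|&<2^{-k-2}\eps &&\text{on } K_k,\label{good}\\
|j^r(g^k_t)|_d&\leq\eps/4 &&\text{everywhere.}\label{bad}
\end{align}
We also require that $F^k_t$ moves points by less than $2^{-k}\min\{\eps(x):\dist(x,V_k)\leq1\}$.

Let $G_k$ be the set of points of $G_{k-1}$ at which the inequality \eqref{good} holds for all $t$, and near which $\chi_k\rho_k=\rho_k$. This set is open and contains $K_k$. It coincides with $G_{k-1}$ outside $Z\times V_k$. This completes the inductive step.

\emph{The limit.} By local finiteness, $G=\bigcap_kG_k$ is open, and
\[ f_t=\sum_kg^k_t,\qquad\theta=\sum_k\chi_k\rho_k \]
are smooth. The compositions $F^k_t\circ\dots\circ F^1_t$ move each point $(z,x)$ by less than $\eps(x)\leq1$. They and their inverses are therefore eventually independent of $k$ on each compact set, and the limit is an isotopy $F_t$ satisfying (iii). Since $K_j\subset G_j\subset G_k$ for $j\geq k$, we have $F_1(K)\subset G$. The supports of the $F^k_t$ and $g^k_t$ form a locally finite family of compact subsets of $U\setminus A$, and $\supp\chi_k\subset U$. This gives (iv).

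On $G$ we have $\theta=1$, and summing \eqref{good} gives $|j^r(f_t)-s_t|<\eps/4$. This proves (i), and (ii) on $G$. Outside $G_0=U$ property (ii) follows from (iv). Any other point $(z,x)$ lies in $G_{k-1}\setminus G_k$ for exactly one $k\geq1$, and then $x\in V_k$. For $j>k$, the functions $g^j_t$ and $\chi_j$ vanish near this point, since their supports lie in $G_k$. For $j<k$, the inequality \eqref{good} with index $j$ holds at this point, and $\chi_j\rho_j=\rho_j$ there. Hence $\lambda_{k-1}\leq\theta\leq\lambda_k$ at $(z,x)$, and by \eqref{good}, \eqref{bad} and \eqref{short},
\[ |j^r(f_t)-s_{t\wedge\theta}|_d\leq\sum_{j<k}|j^r(g^j_t)-\sigma^j_t|+|j^r(g^k_t)|_d+|s_{t\wedge\lambda_{k-1}}-s_{t\wedge\theta}|_d\leq\frac\eps4+\frac\eps4+\frac\eps8. \]
This proves (ii). It remains to prove Proposition \ref{bounded}.

\section{Decomposition into primitive sections}\label{primitive section}

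\subsection{The primitive case}
Call the pair $(w\cdot\beta,|\beta|)$ the \emph{type} of the multi-index $\beta$. We consider sections whose entries of a given type have the form $c^\beta a$, where $c\in\bR^m$ is a constant vector and $c^\beta=c_1^{\beta_1}\cdots c_m^{\beta_m}$. For equal weights these are the primitive sections of \cite{AG18} associated with a constant hyperplane field. The next lemma is proved in Section \ref{model}.

\begin{lemma}\label{primitive}
Fix $e>0$, an integer $k\geq1$ and $c\in\bR^m$. There is a constant $C$, depending only on $m,q,r,k,c$, with this property. Let $K\subset Z\times\bR^m$ be thin, let $a_t:Z\times\bR^m\to\bR^n$ be a smooth homotopy supported in $W$, and let $\eps>0$. Then there are an $\eps$-small isotopy $F_t$ and a smooth homotopy $g_t$, both supported in $W$, such that for all $t$ and all $|\beta|\leq r$:
\begin{enumerate}
\item[(a)] if $w\cdot\beta<e$, then $|\partial^\beta g_t|<\eps$ everywhere;
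\item[(b)] if $w\cdot\beta=e$, then $|\partial^\beta g_t|\leq C\|a\|+\eps$ everywhere;
\item[(c)] if $w\cdot\beta=e$ and $|\beta|=k$, then $|\partial^\beta g_t-c^\beta a_t|<\eps$ on $F_1(K)$;
\item[(d)] if $w\cdot\beta=e$ and $|\beta|>k$, then $|\partial^\beta g_t|<\eps$ on $F_1(K)$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to the primitive case}
\begin{proof}[Proof of Proposition \ref{bounded}]
After a uniform approximation we may assume that $\sigma_t$ is smooth. List the types $(e,k)$ with $e\geq d$ of the multi-indices of order at most $r$. Order them by increasing $e$ and, for equal $e$, by decreasing $k$. Since $d>0$, all of them have $k\geq1$. Distinct monomials are linearly independent functions on $\bR^m$. So for each type we can fix $c_1,\dots,c_N\in\bR^m$ such that the vectors $(c_i^\beta)_\beta$, with $\beta$ running over that type, form a basis. Let $T$ be the total number of the $c_i$ over all types.

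We start with $g_t=0$ and treat the types in order. At the stage $(e,k)$, the current error $\tau_t=\sigma_t-j^r(g_t)$ is smooth and supported in $W$. Write its entries of type $(e,k)$ as
\[ \tau_{t,\beta}=\sum_{i=1}^Nc_i^\beta\,a_{i,t}. \]
Apply Lemma \ref{primitive} to $a_{1,t},\dots,a_{N,t}$ in turn, each time with the current image of $K$, and add the resulting functions to $g_t$. In each application we use an accuracy at most $\eps'$, and so fine that all earlier estimates survive (Remark \ref{persistence}). Let $F_t$ be the composition of the $T$ isotopies. It is $T\eps'$-small.

Fix $\beta$. If $w\cdot\beta<d$, then $\sigma_{t,\beta}=0$, and each application changes $\partial^\beta g_t$ by less than $\eps'$ by (a). Otherwise, by (c), the stage belonging to the type of $\beta$ reduces $|\tau_{t,\beta}|$ to less than $N\eps'$ on $F_1(K)$. Any later type $(e,k)$ has either $e>w\cdot\beta$, or $e=w\cdot\beta$ and $k<|\beta|$. By (a) or (d), each later application changes $\tau_{t,\beta}$ by less than $\eps'$ on $F_1(K)$. So the final error on $F_1(K)$ is at most $T\eps'$.

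Next we follow $\|\tau\|_d$, writing $C$ for constants which depend only on $m,q,r,w,d$. In a stage with $e=d$ we have $\|a_i\|\leq C\|\tau\|_d$. By (a) and (b), this stage replaces $\|\tau\|_d$ by at most $C\|\tau\|_d+N\eps'$. By (a), a stage with $e>d$ increases $\|\tau\|_d$ by at most $N\eps'$. There are at most $T$ stages, so at the end
\[ \|j^r(g)\|_d\leq\|\sigma\|_d+\|\tau\|_d\leq C\|\sigma\|_d+C\eps'. \]
For small $\eps'$ we obtain \eqref{near} and \eqref{everywhere}.
\end{proof}

\section{The local model}\label{model}

In this section we prove Lemma \ref{primitive}. The construction has three scales, chosen in this order: a box size $\eta$ in $\bR^m$, a corrugation scale $\delta$, and a box size $\eta'\leq\eta$ in the parameter space.

\subsection{Boxes and phases}
Fix a nonnegative smooth function $\rho$ with compact support in $(-1,1)$ such that $\sum_{j\in\bZ}\rho(u-j)=1$. For $\nu=(\nu',\nu'')\in\bZ^q\times\bZ^m$ put
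\[ \rho_\nu(z,x)=\prod_{i=1}^q\rho\Big(\frac{z_i}{\eta'}-\nu'_i\Big)\prod_{i=1}^m\rho\Big(\frac{x_i}{\eta}-\nu''_i\Big). \]
These functions form a partition of unity. The support of $\rho_\nu$ is a product of compact sets, contained in the open box
\[ Q_\nu=Q'_{\nu'}\times Q''_{\nu''},\qquad Q'_{\nu'}=\eta'\big(\nu'+(-1,1)^q\big),\qquad Q''_{\nu''}=\eta\big(\nu''+(-1,1)^m\big). \]
The \emph{colour} $[\nu]$ of the box is the class of $\nu$ in $(\bZ/2)^{q+m}$. Distinct boxes of the same colour are disjoint.

For each colour $j$ choose an open interval $I_j\subset(0,1)$, these intervals being pairwise disjoint, and a nondegenerate compact interval $J_j\subset I_j$. Choose a smooth $1$-periodic function $\psi_j$ with
\begin{equation}\label{profile}
\psi_j^{(k)}=1\quad\text{outside } J_j+\bZ.
\end{equation}
To find one, take a periodic function of mean zero which equals $1$ outside $J_j+\bZ$, and pass $k$ times to the primitive of mean zero. These choices depend only on $m$, $q$ and $k$.

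Let $L\subset W$ be a compact set outside which all $a_t$ vanish. Call $\nu$ \emph{active} if $Q_\nu$ meets $L$. Fix $\eta$ so small that $2\sqrt m\,\eta<\eps$, and that $Q_\nu\cap(Z\times\bR^m)\subset W$ for all $\eta'\leq\eta$ and all active $\nu$.

\subsection{The corrugation}
For $\delta>0$ put $\xi=(c_1\delta^{-w_1},\dots,c_m\delta^{-w_m})$ and define
\[ g_t(z,x)=\delta^e\sum_\nu\rho_\nu(z,x)\,a_t(z,x)\,\psi_{[\nu]}(\xi\cdot x). \]
This homotopy is supported in $W$. By the Leibniz rule,
\[ \partial^\beta g_t=\sum_\nu\sum_{\gamma\leq\beta}\binom\beta\gamma\,\delta^{e-w\cdot\gamma}\,c^\gamma\,\psi_{[\nu]}^{(|\gamma|)}(\xi\cdot x)\,\partial^{\beta-\gamma}(\rho_\nu a_t). \]
Let $w\cdot\beta\leq e$. Since the weights are positive, the exponent of $\delta$ is positive unless $\gamma=\beta$ and $w\cdot\beta=e$. At most $2^{q+m}$ indices $\nu$ contribute at any point. We never differentiate in $z$, so the derivatives of $\rho_\nu a_t$ are bounded independently of $\eta'$. As $\delta\to0$ we therefore have, uniformly in $z,x,t$ and $\eta'$,
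\begin{equation}\label{expansion}
\partial^\beta g_t=
\begin{cases}
o(1)&\text{if } w\cdot\beta<e,\\[2pt]
c^\beta a_t\sum_\nu\rho_\nu\,\psi_{[\nu]}^{(|\beta|)}(\xi\cdot x)+o(1)&\text{if } w\cdot\beta=e.
\end{cases}
\end{equation}
Fix $\delta$ so that these error terms are less than $\eps$. Then (a) and (b) hold, with
\[ C=\max_{j,\ |\beta|\leq r}|c^\beta|\,\sup|\psi_j^{(|\beta|)}|. \]

For active $\nu$ and $p\in\bZ$ consider the compact set $B_{\nu,p}$ and the open \emph{plate} $P_{\nu,p}\supset B_{\nu,p}$ given by
\[ B_{\nu,p}=\supp\rho_\nu\cap\{\xi\cdot x\in J_{[\nu]}+p\},\qquad P_{\nu,p}=Q_\nu\cap\{\xi\cdot x\in I_{[\nu]}+p\}. \]
Only finitely many of them are nonempty. Let $B$ be the union of the $B_{\nu,p}$. At a point outside $B$, for each $\nu$ either $\rho_\nu a_t=0$ or $\xi\cdot x\notin J_{[\nu]}+\bZ$. By \eqref{profile}, the main term in \eqref{expansion} at such a point equals $c^\beta a_t$ if $|\beta|=k$, and $0$ if $|\beta|>k$. Thus (c) and (d) hold as soon as $F_1(K)$ avoids $B$.

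\subsection{Conclusion of the proof}
The plates are pairwise disjoint. Indeed, if two plates differ in colour or in $p$, then $\xi\cdot x$ takes different values on them. If they agree in both, then they lie in distinct boxes of the same colour.

Each nonempty plate is a product $Q'_{\nu'}\times\Delta$, where $\Delta\subset\bR^m$ is open and convex, of diameter less than $\eps$. Since $\eta$ and $\delta$ are fixed, the sets $\Delta$ belong to a finite collection which does not depend on $\eta'$. As $K$ is thin, every $z\in Z$ has a neighborhood $N$ such that each $\Delta$ in this collection contains an open ball $b$ with $(N\times b)\cap K=\emptyset$. By compactness of $Z$ we can now fix $\eta'$ so small that each set $Q'_{\nu'}\cap Z$ lies in one of these neighborhoods.

Consider one plate $Q'\times\Delta$, with its compact subset $B_{\nu,p}=B'\times B''$ and a ball $b\subset\Delta$ such that $Q'\times b$ misses $K$. The convex hull of $B''$ and the center of $b$ is a compact subset of $\Delta$. Cut off the radial vector field pointing to this center, leaving it unchanged on the convex hull. Its flow carries $B''$ into $b$ in finite time. Reversing the flow, we get a compactly supported isotopy $h_t$ of $\Delta$ with $h_1(b)\supset B''$. Choose a smooth function $\chi:Q'\to[0,1]$ with compact support and equal to $1$ on $B'$. On the plate, define
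\[ F_t(z,x)=\big(z,h_{t\chi(z)}(x)\big). \]
Do this in every plate, and put $F_t=id$ elsewhere. The plates are disjoint, so $F_t$ is a well defined isotopy. It is $\eps$-small and supported in $W$. In each plate $F_1^{-1}(B'\times B'')\subset B'\times b$, which misses $K$. Hence $F_1(K)\cap B=\emptyset$.

This proves Lemma \ref{primitive}, and with it Proposition \ref{bounded} and Theorems \ref{general} and \ref{main}. \qed

\section{Optimality and universal wiggling}\label{last}

\subsection{Necessity of the hypotheses}
\begin{proof}[Proof of Proposition \ref{optimal}]
(1) Let $K$ contain a coordinate ball. If $F_t$ is small enough, then $F_1(K)$ contains the concentric ball $B$ of half the radius. Take $f=0$ and $s_t=t\sigma$, where $\sigma^{(l)}=0$ and the entry of $\sigma$ corresponding to $\partial_1^{l+1}$ equals $1$ on $B$. By (i), on $B$ the function $\partial_1^lf_1$ is close to $0$ while its derivative in $x_1$ is close to $1$. For fine accuracy this contradicts the mean value theorem.

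(2) Fix $t$ and $x\in K$, and let $B$ be a compact coordinate ball centered at $x$. Choose $F^i_t$ and $f^i_t$ with accuracy $1/i$ and with $U$ the $1/i$-neighborhood of $K$. The $k$-jets of the $f^i_t$ over $B$ lie in a compact set, so the maps $j^{k-1}(f^i_t)$ are equicontinuous on $B$. They converge to $j^{k-1}(f)$ at every point of the dense set $B\setminus K$, hence uniformly on $B$. The points $x_i=F^i_1(x)$ tend to $x$, so $j^{k-1}(f^i_t)(x_i)\to s_0^{(k-1)}(x)$. By (i) the same sequence tends to $s_t^{(k-1)}(x)$.
\end{proof}

\subsection{Controllable sets of derivatives}
We use the Marcinkiewicz multiplier theorem \cite[Chapter IV, \S6]{St70} in the following form. Let $\mu$ be a bounded smooth function on $\bR^m$ such that $\xi_{j_1}\cdots\xi_{j_k}\partial_{j_1}\cdots\partial_{j_k}\mu$ is bounded for all distinct $j_1,\dots,j_k$. Then $\mu$ is a Fourier multiplier on $L^p(\bR^m)$ for $1<p<\infty$. We also use the Sobolev inequality on the line, $\|u\|_{L^\infty}\leq C\|(1-\partial^2)^{s/2}u\|_{L^p}$ for $sp>1$ and $1<p<\infty$.

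\begin{proof}[Proof of Theorem \ref{classification}]
\emph{Sufficiency.} Write $\sigma=\sum_{\alpha\notin\Lambda}\sigma^\alpha$, where $\sigma^\alpha$ retains only the entry $\sigma_\alpha$. Fix $\alpha$ with its weights $w$, and put $d=w\cdot\alpha$. We have $d>0$, since otherwise $\alpha=0$ and the condition would force $\Lambda\subset\{0\}$, although $\Lambda$ is nonempty and $\alpha\notin\Lambda$. Apply Theorem \ref{general} to $s_t=t\sigma^\alpha$. Every $\beta\in\Lambda$ has $w\cdot\beta\leq d$, and the $\beta$-entry of $s_t$ vanishes. So by (ii), $\partial^\beta f_1$ is small everywhere. Do this for each $\alpha$ in turn, using Remark \ref{persistence}, and let $h$ be the sum of the functions obtained.

\emph{Necessity.} Assume that the condition fails for $\alpha$. The cone generated by the vectors $\beta-\alpha$, $\beta\in\Lambda$, is closed and convex. It meets the simplex $\{v_j\geq0,\ \sum v_j=1\}$, for otherwise a separating linear form would provide weights $w$. Hence there are a point $\gamma$ in the convex hull of $\Lambda$, an index $i$ and a number $s>0$ such that $\gamma\geq\alpha+se_i$ entrywise, where $e_i$ is the $i$-th basis vector.

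Let $\Lambda'$ be the set of multi-indices which are entrywise at most some element of $\Lambda$, and put $P(\xi)=\sum_{\beta\in\Lambda'}\xi^{2\beta}\geq1$. With $y_j=\max(1,|\xi_j|)$ we have
\[ (1+\xi_i^2)^{s/2}|\xi^\alpha|\leq2^{s/2}y^\gamma\leq2^{s/2}\max_{\beta\in\Lambda}y^\beta\leq2^{s/2}P(\xi)^{1/2}. \]
So the functions
\[ \mu_\beta(\xi)=\frac{(1+\xi_i^2)^{s/2}\,\xi^{\alpha+\beta}}{P(\xi)},\qquad\beta\in\Lambda', \]
are bounded. Consider the algebra of bounded functions generated by $1$, $\xi_i^2/(1+\xi_i^2)$ and the $\xi^{2\beta}/P$ with $\beta\in\Lambda'$. Each operator $\xi_j\partial_j$ preserves this algebra, and sends $\mu_\beta$ to a product of $\mu_\beta$ with one of its elements. So the multiplier theorem applies to $\mu_\beta$. Fix $p>\max(1,1/s)$. Since $\sum_{\beta\in\Lambda'}\mu_\beta\,\xi^\beta=(1+\xi_i^2)^{s/2}\xi^\alpha$, every compactly supported smooth function $h$ satisfies
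\begin{equation}\label{lines}
\int_{\bR^{m-1}}\sup_{x_i}|\partial^\alpha h|^p\,dx'\leq C\,\big\|(1-\partial_i^2)^{s/2}\partial^\alpha h\big\|^p_{L^p}\leq C\sum_{\beta\in\Lambda'}\|\partial^\beta h\|_{L^p}^p.
\end{equation}
Here $x'$ denotes the variables other than $x_i$, and the first step is the Sobolev inequality on each line.

Now take $K=[-1,1]^m\cap\{x_i=0\}$ and $U=(-2,2)^m$. Let $\sigma_\alpha=1$, with all other entries zero. Assume that $F_t$ and $h$ exist with accuracy $\eps<1/2$. Since $h$ vanishes outside $U$, integrating the bounds on $\partial^\beta h$, $\beta\in\Lambda$, along coordinate lines gives $|\partial^\beta h|\leq C\eps$ for all $\beta\in\Lambda'$. So the right side of \eqref{lines} is at most $C\eps^p$. On the other hand, $F_1|_K$ followed by the projection to $x'$ is $\eps$-close to the identity of $[-1,1]^{m-1}$. By Brouwer's theorem its image contains $[-1/2,1/2]^{m-1}$. As $|\partial^\alpha h|>1/2$ on $F_1(K)$, the left side of \eqref{lines} is at least $2^{-p}$. This is impossible for small $\eps$.
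\end{proof}

\subsection{Universal wiggling}
\begin{proof}[Proof of Theorem \ref{universal}]
Let $Z$ be a point and $w=(1,\dots,1)$. Fix a finite cover of $M$ by open sets $V$ with compact closures in charts. In Section \ref{localization} isotopies enter only through Proposition \ref{bounded}. So it suffices to show that, for generic $\Phi$, this proposition holds for $\Phi(K)$ with $F_t=id$ in each $V$.

Consider the following countably many data: a member $V$ of the cover; positive integers $r,d,n$; a rational $\eps>0$; a finite union $W\subset V$ of rational coordinate balls; and a homotopy $\sigma_t$ from a countable uniformly dense subset of the continuous homotopies supported in $W$ with $\sigma_t^{<d}=0$. For each choice, let $\mathcal O\subset\cH$ be the set of $\Phi$ for which some $g_t$ supported in $W$ satisfies \eqref{everywhere} and satisfies \eqref{near} on $\Phi(K)$.

The set $\mathcal O$ is open, because $K$ is compact and \eqref{near} is a strict inequality. It is dense: for any $\Phi\in\cH$ the set $\Phi(K)$ is closed and nowhere dense, so Proposition \ref{bounded} gives arbitrarily small isotopies with $F_1\circ\Phi\in\mathcal O$. The space $\cH$ is completely metrizable, so by Baire's theorem the intersection of all the sets $\mathcal O$ is a dense $G_\delta$.

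Let $\Phi$ lie in this intersection. A homotopy supported in an arbitrary open subset of $V$ is supported in one of the sets $W$ contained in that subset. It is therefore a uniform limit of homotopies from our list. So \eqref{near} and \eqref{everywhere} can be achieved for it on $\Phi(K)$, with any accuracy and with no isotopy.
\end{proof}

\end{document}
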